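\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On stability conditions and semisimple quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a semisimple point of quantum cohomology with distinct canonical coordinates, we prove that Gamma conjecture II holds iff the quantum cohomology central charge lifts to stability conditions on a sector of opening greater than $\pi$. Nothing is assumed about the asymptotics of the lift. In particular, the quasi-convergence and spanning properties predicted by the noncommutative minimal model program hold automatically for such lifts.
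\end{abstract}

\maketitle

\section{Introduction}

The quantum differential equation of a smooth complex projective variety $X$ has an irregular singularity at $z=0$. Dubrovin \cite{D} predicted that, when the quantum cohomology is semisimple, its Stokes data come from a full exceptional collection in $D^b(X)$. Galkin--Golyshev--Iritani \cite{GGI} and Cotti--Dubrovin--Guzzetti \cite{CDG} refined this prediction for Fano varieties. Their statement makes sense whenever the quantum product converges (see Section 2.3 for the notation).

\begin{conjecture}[Gamma conjecture II]\label{conj}
Suppose that the Euler multiplication at $\tau$ has distinct eigenvalues, and let $y_1,\dots,y_N$ be the asymptotically exponential flat sections for an admissible phase. Then $D^b(X)$ has a full exceptional collection $E_1,\dots,E_N$ with $\fs(\ch E_a)=y_a$.
\end{conjecture}

Stability conditions have long been expected to explain this conjecture \cite{B09,I}. The flat sections define a family of central charges $Z_{\tau,z}$, which should lift to Bridgeland's manifold $\Stab(X)$, and the exceptional collection should appear as $z\to0$. Halpern-Leistner \cite{HL} made this precise in his noncommutative minimal model program. Besides the existence of a lifted path, he postulated that the path is \emph{quasi-convergent}, so that every object has a limiting Harder--Narasimhan filtration, and that the limit semistable objects \emph{span} the asymptotic filtration of the space of solutions. From these postulates he derived one direction of Dubrovin's conjecture. The general theory of quasi-convergent paths is developed in \cite{HJR}, and such paths have been constructed for projective spaces \cite{HL,Zu}, and for Grassmannians, quadrics, and cubic threefolds and fourfolds \cite{KRZ}.

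In all of this work the asymptotic properties are either assumed, or obtained from a semiorthogonal decomposition known in advance. This leaves open whether the existence of a lift already forces Conjecture \ref{conj}. We show that it does, provided that $z$ is allowed to vary in a sector of opening greater than $\pi$.

Let $\dim X>0$, $V=H^{even}(X,\bC)$ and $N=\dim V$. A \emph{wide sector} is a set
\[
\Sigma=\{w\in\bC:|w|>r,\ |\arg w|<\tfrac\pi2+\eta\},\qquad 0<\eta<\tfrac\pi2 .
\]
An \emph{exponential charge} on $\Sigma$ is a family
\[
Z_w=\sum_{a=1}^Nf_a(w)c_a\in V^*,
\]
where $c_1,\dots,c_N$ is a basis of $V^*$, each $f_a$ is holomorphic, $f_a(w)e^{-u_aw}$ has a nonzero finite limit as $w\to\infty$ in $\Sigma$, and $\im u_1<\dots<\im u_N$. A \emph{lift} is a continuous map $w\mapsto\sigma_w\in\Stab(X)$ such that $\sigma_w$ has central charge $Z_w\circ\ch$.

\begin{proposition}\label{main}
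Suppose that an exponential charge has a lift on a wide sector. Then $D^b(X)$ has a full exceptional collection $E_1,\dots,E_N$ such that:
\begin{enumerate}
\item $c_b(\ch E_a)=0$ for $b\neq a$;
\item for real $w\gg0$, the $\sigma_w$-stable objects are exactly the shifts of the $E_a$.
\end{enumerate}
\end{proposition}

By (2), the Harder--Narasimhan filtration of each object is eventually constant along the real axis, and by (1) we have $\log Z_w(E_a)=u_aw+O(1)$. So quasi-convergence and spanning are consequences of the existence of the lift.

\begin{corollary}\label{cor}
In the situation of Conjecture \ref{conj}, let $\vartheta$ be the admissible phase and put $w=e^{i\vartheta}/z$. If $Z_{\tau,z}$ has a lift on a wide sector, then Conjecture \ref{conj} holds.
\end{corollary}

Our second result is the converse. It extends the paths glued from an exceptional collection, as in \cite{HJR,Zu,KRZ}, across the Stokes rays.

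\begin{proposition}\label{converse}
Let $Z_w$ be an exponential charge, and let $E_1,\dots,E_N$ be a full exceptional collection with $c_b(\ch E_a)=0$ for $b\ne a$. Then $Z_w$ has a lift on some wide sector.
\end{proposition}

Therefore Conjecture \ref{conj} is \emph{equivalent} to the existence of a lift on a wide sector. The angle $\pi$ is sharp for Proposition \ref{main}. On an elliptic curve, put $c_\pm=-\deg\pm i\operatorname{rk}$. For $\re w>0$, the charge $c_++e^{-w}c_-$ lies in the $GL_2^+(\bR)$-orbit of $c_+$. So it lifts over this half-plane, although there is no exceptional object.

To prove Proposition \ref{main}, we apply a maximum principle to all stable objects at once. It shows that the $N$ summands of $Z_w(E)$ are almost aligned whenever $E$ is stable. From this we obtain hearts of finite length with one simple object for each exponent $u_a$. Ordering these objects by mass gives a filtration of $D^b(X)$ for each direction of $w$, and the filtrations for two opposite directions turn out to be complementary. The rescaling in Lemma \ref{simplex} is the classical one of Zalcman \cite{Za}, and Lemma \ref{present} ends with the usual proof of Watson's uniqueness theorem. A related maximum principle for saddle connections was used by Gendron \cite{Ge}, and our subcategories of light objects are close in spirit to the massless subcategories of \cite{BPPW}.

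We stress that we prove an equivalence, and not Conjecture \ref{conj} itself. Repeated eigenvalues and non-semisimple quantum cohomology are not treated.

Section 2 collects what we need about stability conditions, hearts and quantum cohomology. Proposition \ref{main} and Corollary \ref{cor} are proved in Section 3, and Proposition \ref{converse} in Section 4.

\section{Preliminaries}

Write $\cD=D^b(X)$ and $\Lambda=\ch K(X)\subset V$. We denote by $\langle\,\cdot\,\rangle$ the smallest strictly full triangulated subcategory containing the given objects, and we omit $\ch$ when evaluating a linear form on an object.

\subsection{Stability conditions}

Let $\Stab(X)$ be the space of stability conditions $(Z,\cP)$ whose central charge factors through $\Lambda$ and which have the support property. We use the following standard facts \cite{B07,BM}.
\begin{enumerate}
\item[(S1)] On a compact subset of $\Stab(X)$, there is a constant $C$ with $\|\ch E\|\le C|Z(E)|$ for all semistable $E$. In particular $|Z(E)|$ is bounded away from $0$.
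\item[(S2)] A semistable object has a finite filtration by stable objects of the same phase. Stability of an object is an open condition.
\item[(S3)] The extremal phases $\phi^\pm(E)$ are continuous on $\Stab(X)$, uniformly in $E$. Hence $\cP((\phi,\phi+1])$ is constant on a connected set on which $\phi$ is never the phase of a semistable object.
\end{enumerate}

\subsection{Hearts of finite length}

All t-structures are bounded. We recall two constructions, from \cite[\S3]{CR} and \cite[\S1.4]{BBD}.
\begin{enumerate}
\item[(H1)] Let $\cA$ be a heart of finite length, and let $\cC$ be generated by some of its simple objects. Then $\cC$ is thick, and $\cD/\cC$ has a t-structure for which the projection is t-exact. Its heart has finite length, and its simple objects are the images of the remaining simple objects of $\cA$.
\item[(H2)] Let $\cC\subset\cD$ be admissible. Given t-structures on $\cC$ and $\cD/\cC$, there is a unique t-structure on $\cD$ for which the inclusion $i_*$ and the projection $j^*$ are t-exact. Its aisle depends monotonically on the two given aisles. If both hearts have finite length, so does the glued one. Its simple objects are those of $\cC$, together with the objects
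\[
j_{!*}B=\operatorname{Cone}(i_*\tau_{\le0}\,i^!j_!B\to j_!B),\qquad B\text{ simple in }\cD/\cC.
\]
\end{enumerate}

\begin{lemma}\label{basis}
If $\cD$ has a heart of finite length, then $\Lambda\otimes\bC=V$, and the heart has $N$ simple objects, whose classes form a basis of $\Lambda$.
\end{lemma}
\begin{proof}
Since $\cD$ has a classical generator, there are finitely many simple objects $S_i$, and they form a basis of $K(X)$. By the K\"unneth formula, the objects $S_i\boxtimes S_j$ have no negative extensions, and no morphisms other than scalars. So they generate a triangulated category with a bounded t-structure \cite{AN}, which is idempotent complete \cite{LC}. It contains a classical generator of $D^b(X\times X)$ \cite{BV}, and therefore equals it. Hence $[\mathcal O_\Delta]=\sum n_{ij}[S_i\boxtimes S_j]$. Letting both sides act on $K(X)$ and on $H^*(X)$, we see that $\ch$ is injective and that its image spans $V$.
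\end{proof}

\begin{lemma}\label{one}
Suppose that an admissible subcategory $\cC\subset\cD$ has a heart of finite length with a single simple object $S$. Then $S$ is exceptional.
\end{lemma}
\begin{proof}
The heart has an exact faithful functor $\omega$ to finite-dimensional vector spaces \cite[\S1.9]{EGNO}. Since $\cC$ is saturated \cite{BV}, the functor $E\mapsto\omega(H^0E)^*$ is represented by an object $J\ne0$. Thus $\Hom(S,J[k])=0$ for $k\neq0$. Let $p\le q$ be the extreme degrees in which $J$ has cohomology, and let $m\ge0$ be maximal with $\Hom(S,S[m])\ne0$. Then $\Hom(S,J[p])\neq0$, and a surjection $H^qJ\to S$ induces a surjection $\Hom(S,J[q+m])\to\Hom(S,S[m])$. So $p=q+m=0$, which gives $m=0$.
\end{proof}

\subsection{Quantum cohomology central charge}

We follow \cite{I,GGI}. Assume that the quantum product on $V$ converges near the large radius limit and has been continued analytically to $\tau$. Let $\mathcal E$ be the Euler vector field, $\mu$ the grading operator, and $n=\dim X$. The quantum differential equation is
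\[
z\partial_zs-z^{-1}\mathcal E\star_\tau s+\mu s=0 .
\]
Let $S(\tau,z)z^{-\mu}z^{c_1(X)}$ be its standard fundamental solution. We identify $V$ with the space of solutions by
\[
\fs(v)=(2\pi)^{-n/2}S(\tau,z)z^{-\mu}z^{c_1(X)}\big(\widehat\Gamma_X\cup(2\pi i)^{\deg/2}v\big).
\]
The pairing $[s,s')=(s(e^{-\pi i}z),s'(z))$ satisfies $[\fs(\ch E),\fs(\ch F))=\chi(E,F)$. The central charge is $Z_{\tau,z}(v)=(\fs(v),1)$. Other normalizations differ from this one by a nowhere vanishing function of $z$, which does not affect the existence of lifts.

Suppose that $\mathcal E\star_\tau$ has distinct eigenvalues $\lambda_1,\dots,\lambda_N$. A phase $\vartheta$ is admissible if the numbers $u_a=-e^{-i\vartheta}\lambda_a$ have distinct imaginary parts, and we order them increasingly. Let $\psi_a$ be the idempotents and $\Psi_a=\psi_a/\sqrt{(\psi_a,\psi_a)}$. There is a unique basis of solutions with $e^{\lambda_a/z}y_a\to\Psi_a$ as $z\to0$ in a sector $|\arg z-\vartheta|<\frac\pi2+\eta$, and it satisfies $[y_a,y_a)=1$.

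\section{Exceptional collections}

This section contains the proofs of Proposition \ref{main} and Corollary \ref{cor}. Fix an exponential charge and a lift $\sigma_w$. We will replace $\Sigma$ by a smaller wide sector finitely many times. The symbol $o(1)$ refers to $w\to\infty$, and is uniform in $\arg w$ and in all objects concerned. A point is \emph{far} if $|w|$ is sufficiently large. By Cauchy's estimates, we may assume that $f_a^{(j)}/f_a=u_a^j+o(1)$ for $j\le N$.

For a $\sigma_w$-semistable object $E$, put
\[
p_a=p_a(w,E)=\frac{f_a(w)c_a(E)}{Z_w(E)},\qquad p=(p_1,\dots,p_N).
\]
Then $\sum p_a=1$. Differentiating with the class of $E$ fixed, we get
\begin{equation}\label{riccati}
\partial_wp_a=\Big(\frac{f_a'}{f_a}-\sum_bp_b\frac{f_b'}{f_b}\Big)p_a .
\end{equation}
Let $e_1,\dots,e_N$ be the standard basis of $\bC^N$, and let $\triangle$ be their convex hull. Since the $u_a$ are distinct, \eqref{riccati} has the following consequence.
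\begin{enumerate}
\item[($*$)] If $p$ is bounded, $w\to\infty$ and $\partial_wp\to0$, then $p$ approaches $\{e_1,\dots,e_N\}$.
\end{enumerate}

\subsection{Maximum principle}

Let $W_w:V\to\bC^m$ be a holomorphic family of linear maps, and put $J(w,E)=W_w(E)/Z_w(E)$.

\begin{lemma}\label{attain}
Let $\Omega\subset\Sigma$ be compact, $\psi:\Omega\to\bR$ continuous, $\delta>0$, and let $F(t)$ be $t^2$ or $\log t$. Consider the function
\[
F(|J(w,E)|)+\psi(w)-\delta\log|Z_w(E)|
\]
on pairs with $w\in\Omega$ and $E$ a $\sigma_w$-semistable object. Unless it is identically $-\infty$, it attains its maximum, and $E$ is stable at each maximum point.
\end{lemma}
\begin{proof}
By (S1), $J$ is bounded and a maximizing sequence $(w_n,E_n)$ has bounded classes. So we may assume that $\ch E_n$ is constant and $w_n\to w$. By (S3), the phases of the $\sigma_w$-Harder--Narasimhan factors of $E_n$ lie in an interval whose length tends to $0$. Hence these factors have bounded central charges, and by (S1) their classes lie in a finite set. It follows that $E_n$ is $\sigma_w$-semistable for large $n$, and the maximum is attained.

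If $E$ is strictly semistable, then $J(w,E)$ is a convex combination of the values of $J$ on its stable factors. One of the factors has $|J|$ at least as large, and it has smaller $|Z_w|$. So $(w,E)$ is not a maximum point.
\end{proof}

\begin{lemma}\label{disc}
Suppose that $|J|^2\le B$ for all semistable objects over a closed disc $\Omega\subset\Sigma$ with centre $w_0$ and radius $R$. Suppose that $|J(w_0,E_0)|^2>A>0$ for some $\sigma_{w_0}$-semistable $E_0$. Then there are $w\in\Omega$ and a $\sigma_w$-stable $E$ with
\[
|J(w,E)|^2>A,\qquad|\partial_wJ(w,E)|^2\le B/R^2 .
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{attain} with $F(t)=t^2$ and $\psi=-B|w-w_0|^2/R^2$. Since $|Z_w|$ is bounded below, for small $\delta$ a maximum point satisfies $|J|^2+\psi>A$. In particular $w$ is an interior point. By (S2), $E$ stays stable near $w$, so the Laplacian of our function at $w$ is not positive. This Laplacian is $4|\partial_wJ|^2-4B/R^2$.
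\end{proof}

\begin{lemma}\label{simplex}
On a smaller wide sector, $\operatorname{dist}(p,\triangle)=o(1)$ for all semistable objects.
\end{lemma}
\begin{proof}
We first show that $p$ is bounded. Put $J_j=\partial_w^jZ_w(E)/Z_w(E)$. The matrix taking $p$ to $(J_0,\dots,J_{N-1})$ tends to an invertible Vandermonde matrix. So it suffices to bound
\[
\rho(w)=\sup_E\max_{1\le j<N}|J_j(w,E)|^{1/j},
\]
which is locally bounded by (S1). For the same reason, $J_N$ is a linear combination of $J_0,\dots,J_{N-1}$ with bounded coefficients. Also $\partial_wJ_j=J_{j+1}-J_1J_j$.

The polynomial map
\[
Y(q_1,\dots,q_{N-1})=(q_{j+1}-q_1q_j)_{1\le j<N},\qquad q_N:=0,
\]
vanishes only at the origin. Let $\kappa>0$ be the minimum of $|Y|$ on $\frac12\le|q|^2\le4^N$, and put $R=2^{N+1}/\kappa$. Suppose that the closed unit disc about $w_0$ lies in $\Sigma$, and that $\rho(w_0)>2R$. Starting from $w_0$, move from $w$ to a point within distance $R/\rho(w)$ at which $\rho>2\rho(w)$, as long as this is possible. We stay in the unit disc, so the process stops at a point $w_1$. Thus $\rho_1=\rho(w_1)\ge\rho(w_0)$, and $\rho\le2\rho_1$ on the disc of radius $R/\rho_1$ about $w_1$.

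Apply Lemma \ref{disc} on this disc to $q=(\rho_1^{-j}J_j)_{1\le j<N}$, with $A=\frac12$ and $B=4^N$. We obtain a stable object with $\frac12<|q|^2\le4^N$ and $|\partial_wq|\le\rho_1\kappa/2$. But $\rho_1^{-1}\partial_wq=Y(q)+O(\rho_1^{-1})$. This bounds $\rho_1$, and hence $\rho(w_0)$.

Shrink the sector once more, and suppose that $p(w_n,E_n)\to p_\infty\notin\triangle$ with $w_n\to\infty$. Choose $y\in\bC^N$ and $A$ with $|p_\infty-y|^2>A>\max_a|e_a-y|^2$. Apply Lemma \ref{disc} to $J=p-y$, on discs about $w_n$ whose radii are a small fixed multiple of $|w_n|$. We obtain stable objects with $|p-y|^2>A$ and $\partial_wp\to0$, contradicting ($*$).
\end{proof}

From now on we assume that $|p|\le2$. Put $g_b(w)=\sup_E|p_b(w,E)|$.

\begin{lemma}\label{present}
If $g_b\to0$ on some open subsector $\Sigma'$, then $c_b$ vanishes on $\Lambda$.
\end{lemma}
\begin{proof}
Consider a far disc in $\Sigma'$ with centre $w_0$ and radius $R$. Suppose that $g=g_b(w_0)>0$, and that $g_b\le2g$ on the disc. Apply Lemma \ref{disc} to $J=(p_b/g,\,p/4)$, with $A=\frac12$ and $B=5$. We get a stable object with $|p_b|>g/2$, for which $\partial_wp$ and $\partial_wp_b/p_b$ are $O(1/R)$. If $R$ is large, then $p$ is close to some $e_a$ by ($*$), and $a\ne b$ because $p_b$ is small. Then $\partial_wp_b/p_b$ is close to $u_b-u_a\neq0$ by \eqref{riccati}, a contradiction. So for a fixed large $R$, every nonzero value of $g_b$ is doubled within distance $R$. Iterating, and using $g_b\le2$, we find
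\[
\log g_b(w)\le-c|w|\qquad(c>0)
\]
at the far points of a smaller subsector $\Sigma''$.

Choose $\alpha>\pi$ and $w_1>0$ such that $w_1+S\subset\Sigma$, where $S=\{|\arg\zeta|\le\alpha/2\}$, and such that the interior of $S$ contains a direction of $\Sigma''$. Let $h$ be a harmonic function on $S\cap\{|\zeta|\le1\}$ with continuous boundary values in $[0,1]$, not all zero, supported on a short arc of the unit circle about this direction. Passing to a half-disc by $\zeta^{\pi/\alpha}$, we see that $h(t)\ge c't^{\pi/\alpha}$ for small $t>0$, with $c'>0$.

For large $T$, the function
\[
\log|p_b(w,E)|+\tfrac c2\,T\,h\big((w-w_1)/T\big)
\]
is at most $\log2$ on the boundary of $\Omega=w_1+(S\cap\{|\zeta|\le T\})$. Add $\delta|w|^2-\delta\log|Z_w(E)|$ to it. The sum is strictly subharmonic for a fixed class, so by Lemma \ref{attain} and (S2) its maximum lies on the boundary. Letting $\delta\to0$, we obtain the bound $\log 2$ on all of $\Omega$. Hence
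\[
\log g_b(w_1+1)\le\log2-\tfrac{cc'}2\,T^{1-\pi/\alpha}.
\]
Letting $T\to\infty$, we conclude that $c_b$ vanishes on all $\sigma_{w_1+1}$-semistable objects. Their classes generate $\Lambda$.
\end{proof}

\subsection{Simple objects}

For a direction $\theta$, write $a\prec_\theta b$, and say that $a$ is \emph{lighter} than $b$, if $\re(u_ae^{i\theta})<\re(u_be^{i\theta})$. If equality holds, we say that $a$ and $b$ are \emph{tied}. A \emph{wall} is a direction in which two distinct indices are tied, and the intervals between walls are \emph{chambers}. Put
\[
\Lambda_a^\theta=\{v\in\Lambda\otimes\bR:c_b(v)=0\text{ for all }b\succ_\theta a\},\qquad\mathcal I=\{a:c_a|_\Lambda\ne0\}.
\]

\begin{lemma}\label{line}
For each direction $\theta$ of $\Sigma$ and each $a\in\mathcal I$, the image $c_a(\Lambda_a^\theta)\subset\bC$ is a real line.
\end{lemma}
\begin{proof}
Suppose first that $\theta$ is not a wall. If $c_a(\Lambda^\theta_a)=0$, then $|c_a(v)|\le C\max_{b\succ_\theta a}|c_b(v)|$ on $\Lambda$. So $g_a\to0$ in a sector about $\theta$, contradicting Lemma \ref{present}. The spaces $c_a(\Lambda_a^\theta)$ are the graded pieces of a filtration of $\Lambda\otimes\bR$, so their dimensions add up to $\operatorname{rk}\Lambda$. But $\operatorname{rk}\Lambda\le|\mathcal I|$, because $\Lambda\otimes\bC$ embeds in $V$. Hence all these dimensions are $1$. Moreover, the $c_a$ with $a\in\mathcal I$ are coordinates on $\Lambda\otimes\bC$, and the coordinate subspace of each initial segment of $\prec_\theta$ is defined over $\bR$.

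Now let $\theta$ be a wall. The set $\{b:b\prec_\theta a\}\cup\{a\}$ is the intersection of two initial segments, one for each adjacent chamber. So its coordinate subspace $U_a$ is defined over $\bR$, as is the hyperplane $c_a=0$ in $U_a$. The space $\Lambda_a^\theta$ is the sum of the real parts of the $U_{a'}$ with $a'$ tied to $a$, and $c_a$ vanishes on $U_{a'}$ for $a'\ne a$. The claim follows.
\end{proof}

Shrink $\Sigma$ so that Lemma \ref{line} applies to the closure of its interval of directions, and so that all its walls lie in $(-\frac\pi2,\frac\pi2)$. Let $L_a$ be the union of the finitely many lines $c_a(\Lambda_a^\theta)$. Suppose that $E$ is $\sigma_w$-semistable, with $\arg w$ near $\theta$. The distance from $\ch E$ to $\Lambda_a^\theta$ is at most $C\max_{b\succ_\theta a}|c_b(E)|=o(|Z_w(E)/f_a|)$. Therefore
\begin{equation}\label{lines}
\operatorname{dist}\Big(p_a\frac{Z_w(E)}{|Z_w(E)|},\ f_a(w)L_a\Big)=o(1).
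\end{equation}
Note that $\arg f_a(w)=\im(u_aw)+\text{const}+o(1)$. So \eqref{lines} and Lemma \ref{simplex} have two consequences.

First, there are $\delta_0,d>0$ such that, for each far disc of radius $d$, some $\phi\in\bR$ has distance at least $\delta_0$ from the phases of all objects semistable over that disc. We call $\phi$ a \emph{cut} at $w$ if it has distance at least $\delta_0$ from the phases of $\sigma_w$-semistable objects. In that case the additive function $\im(e^{-i\pi\phi}Z_w)$ is bounded away from $0$ on nonzero objects of
\[
\cA(w,\phi)=\cP_w((\phi,\phi+1]).
\]
So this heart has finite length. By Lemma \ref{basis}, it has $N$ simple objects, and $\mathcal I=\{1,\dots,N\}$. If $E\in\cA(w,\phi)$ has composition factors $S_i$ with multiplicities $n_i$, then
\begin{equation}\label{mass}
\sum n_i|Z_w(S_i)|\le|Z_w(E)|/\sin(\pi\delta_0).
\end{equation}

Second, call $w$ \emph{regular} if lines of $f_a(w)L_a$ and $f_b(w)L_b$ make an angle at least $\delta_1$ whenever $a\ne b$. Far points which are not regular lie in finitely many periodic families of strips of width $O(\delta_1)$. We fix $\delta_1>0$ so small that each far disc of radius $d/10$ contains a regular point. At a regular point, each semistable object has $p=e_a+o(1)$ for a unique $a$, which we call its \emph{type}.

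A \emph{regular pair} $(w,\phi)$ consists of a far regular point and a cut at it. We use two moves between regular pairs:
\begin{enumerate}
\item[(i)] change $w$ within a disc of radius $d$ on which $\phi$ is a cut;
\item[(ii)] change $\phi$, keeping $w$ fixed.
\end{enumerate}
These moves allow us to follow any far path within distance $d$, using a bounded number of moves per unit length. By (S3), move (i) does not change the heart. It also preserves the types of the simple objects, since each $f_a$ changes by a bounded factor.

\begin{lemma}\label{simple}
For a regular pair, $\cA(w,\phi)$ has exactly one simple object $S_a$ of each type $a$. If $S_a'$ is the corresponding object after move (ii), shifted so as to lie in $\cA(w,\phi)$, then
\[
[S_a']=[S_a]+\sum_{b\ne a}n_b[S_b],\qquad n_b\ge0,\quad n_b|Z_w(S_b)|=o(|Z_w(S_a)|).
\]
\end{lemma}
\begin{proof}
Apply $f_bc_b$ to a composition series and use \eqref{mass}. We see that, if $p_b=o(1)$ for all simple objects of a heart $\cA(w,\phi)$, then $p_b=o(1)$ for all $\sigma_w$-semistable objects. So the set of types of simple objects is preserved by both moves. If $b$ were missing from it, then $g_b\to0$ on a subsector, because each far point shares a heart with a nearby regular point. This contradicts Lemma \ref{present}. Hence each of the $N$ types occurs once.

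Write $[S_a']=\sum n_b[S_b]$. Applying $f_bc_b$ and using \eqref{mass} again, we get
\[
n_bZ_w(S_b)=(\delta_{ab}+o(1))Z_w(S_a').
\]
Thus $n_a\geq1$ and $|Z_w(S_a')|=(1+o(1))n_a|Z_w(S_a)|$. Exchanging the two cuts gives $n_a=1$.
\end{proof}

\subsection{Filtrations by mass}

\begin{lemma}\label{size}
For regular pairs, $|Z_w(S_a)/f_a(w)|$ is bounded above and away from $0$. Moreover, let $B=\{b:b\not\succ_\theta a\}$. For regular pairs with $\arg w$ near $\theta$, the classes of the $S_b$ with $b\in B$ span
\[
V_B=\{v\in V:c_b(v)=0\text{ for all }b\notin B\}.
\]
\end{lemma}
\begin{proof}
The number $\log|c_a(S_a)|$ is unchanged by move (i), and changes by $o(1)$ under move (ii). Hence it is $o(|w|)$, and $|Z_w(S_a)|=|f_a|e^{o(|w|)}$. By Lemma \ref{simple}, the lattice spanned by the $\ch S_b$ with $b\in B$ is then constant on a narrow sector about $\theta$. So are its Pl\"ucker coordinates, up to sign. The coordinate indexed by $B'\ne B$ is at most
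\[
e^{o(|w|)}\prod_{b\in B}|f_b|\Big/\prod_{b\in B'}|f_b| ,
\]
which tends to $0$. So this coordinate vanishes, and the lattice spans $V_B$.

In particular, all the $V_B$ are defined over $\mathbb Q$. The last paragraph of the proof of Lemma \ref{line} now works over $\mathbb Q$, and shows that $c_a(\Lambda\cap\Lambda_a^\theta)$ is cyclic for every $\theta$. Hence the nonzero numbers $c_a(S_a)$ are bounded away from $0$. On the other hand, the $\ch S_a$ form a basis of $\Lambda$, so
\[
\text{const}=|\det(c_b(S_a))|=|\det(p_b(w,S_a))|\prod_a\Big|\frac{Z_w(S_a)}{f_a}\Big|=(1+o(1))\prod_a|c_a(S_a)| .
\]
So the $c_a(S_a)$ are also bounded above.
\end{proof}

By Lemmas \ref{simple} and \ref{size}, an object $S_b$ with $b\ne a$ can occur in $S_a'$ only if $f_b/f_a=o(1)$. Let $I$ be a chamber, and let $B$ be an initial segment of the corresponding order. It follows that the subcategory
\[
\cD_B^I=\langle S_b:b\in B\rangle
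\]
is the same for all far regular pairs within bounded distance of the \emph{closed} sector over $I$. Its classes span $V_B$.

Next, follow a ray $\arg w=\theta$ by a sequence of moves. Let $T_1,\dots,T_N$ be the simple objects at the initial pair, and put $\cD_{\prec a}=\langle T_c:c\prec_\theta a\rangle$. Along the ray, $S_b$ can occur in $S_a'$ only if $b=a$ or $b\prec_\theta a$. So $\cD_{\prec a}$ is always generated by simple objects, and
\[
S_a\cong T_a[k_a]\quad\text{in }\cD/\cD_{\prec a}
\]
for an integer $k_a$ depending on the pair. The phase of $S_a[-k_a]$ changes by $\im(u_a\Delta w)/\pi+o(1)$ under move (i), and by $o(1)$ under move (ii). The phases of all the $S_a$ lie in an interval of length one. Therefore
\begin{equation}\label{shift}
k_b-k_a=\tfrac1\pi\im\big((u_a-u_b)w\big)+o(|w|).
\end{equation}

\begin{lemma}\label{wall}
Let $\theta$ be a wall. For both adjacent chambers $I$ and all their initial segments $B$, we have $\cD_B^I=\langle T_b:b\in B\rangle$. If $a>b$ are tied, then $a$ is lighter than $b$ in the chamber above $\theta$ and heavier in the chamber below, and
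\[
\Hom^*_{\cD/\cD_{\prec a}}(T_a,T_b)=0 .
\]
\end{lemma}
\begin{proof}
The first claim holds because the ray lies in both closed sectors. Write $(u_a-u_b)e^{i\theta}=it$. Then $t\cos\theta=\im(u_a-u_b)>0$, so $t>0$. This gives the second claim, and \eqref{shift} gives $k_b-k_a\to+\infty$. By (H1), the objects $T_a[k_a]$ and $T_b[k_b]$ lie in a common heart of $\cD/\cD_{\prec a}$. So $\Hom(T_a,T_b[m])$ vanishes in this quotient for $m<k_b-k_a$, and hence for every $m$.
\end{proof}

\begin{lemma}\label{split}
There is a semiorthogonal decomposition $\cD=\langle\cC_1,\dots,\cC_N\rangle$ such that $\cD_B^I=\langle\cC_b:b\in B\rangle$ for all chambers $I$ and all initial segments $B$.
\end{lemma}
\begin{proof}
We use only Lemma \ref{wall}, and argue by induction on $N$. In the direction $\frac\pi2$ the index $N$ is the lightest, and we let $\cC_N$ be the corresponding subcategory $\cD^I_{\{N\}}$. For a chamber $I$, let $B(I)$ be the set of indices lighter than $N$. We claim that
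\begin{equation}\label{claim}
\Hom^*(\cC_N,\cD^I_{B(I)})=0,\qquad\cD^I_{B(I)\cup\{N\}}=\langle\cD^I_{B(I)},\cC_N\rangle .
\end{equation}
This is trivial for the top chamber. Suppose that it holds for $I$, and let $I'$ be the next chamber below. At the wall between them we have $\cD_{\prec N}=\cD^I_{B(I)}$, and $B(I')$ is obtained from $B(I)$ by adding the other indices tied to $N$. By \eqref{claim}, the subcategory $\cC_N$ and the object $T_N$ generate the same subcategory modulo $\cD_{\prec N}$. Also, morphisms out of $\cC_N$ are the same in $\cD$ and in $\cD/\cD_{\prec N}$. So Lemma \ref{wall} gives \eqref{claim} for $I'$.

In the direction $-\frac\pi2$ the index $N$ is the heaviest. There \eqref{claim} is a semiorthogonal decomposition $\cD=\langle\cD',\cC_N\rangle$. Let $\pi':\cD\to\cD'$ be the projection. By \eqref{claim}, $\cD^I_B$ lies in $\cD'$ if $N\notin B$, and equals $\langle\pi'\cD_B^I,\cC_N\rangle$ if $N\in B$.

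It remains to check that the subcategories $\pi'\cD_B^I$ and the objects $\pi'T_a$ $(a<N)$ satisfy Lemma \ref{wall} in $\cD'$. Generation holds since $\pi'T_N\in\cD_{\prec N}$. Let $a>b$ be tied, with $a<N$. If $N\prec_\theta a$, then $\cD/\cD_{\prec a}\cong\cD'/\pi'\cD_{\prec a}$. Otherwise $T_a$, $T_b$ and $\cD_{\prec a}$ lie in $\cD'$, and $\cD'/\cD_{\prec a}\to\cD/\cD_{\prec a}$ is fully faithful. In both cases the required vanishing is inherited, and the induction hypothesis applies.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

Each $\cC_a$ is admissible. It is equivalent to the quotient of two consecutive subcategories $\cD_B^I$, so by (H1) it has a heart of finite length with one simple object. By Lemma \ref{one}, it is generated by an exceptional object $E_a$. Thus $E_1,\dots,E_N$ is a full exceptional collection. Using the directions $\pm\frac\pi2$, we find
\[
\ch E_a\in V_{\{a,\dots,N\}}\cap V_{\{1,\dots,a\}},
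\]
which proves (1).

For (2), follow the ray $\theta=0$, and choose a chamber $I$ whose closure contains it. The $a$-th graded piece of the filtration $\cD^I$ is equivalent to $D^b(\mathrm{pt})$, and in it $S_a\cong E_a[m_a]$, where $m_a-k_a$ is constant. By \eqref{shift}, we have $m_b-m_a\to-\infty$ for $a<b$. So at far pairs there are no morphisms of degree $\le1$ between distinct objects $E_a[m_a]$, and these objects generate a semisimple heart. This heart and $\cA(w,\phi)$ are glued from the same t-structures on the graded pieces. By (H2), they coincide. Each real $w\gg0$ shares a heart with a nearby regular point, and the stable objects of a semisimple heart are its simple objects. This proves (2).

\subsection{Proof of Corollary \ref{cor}}

Define $c_a\in V^*$ by $\fs(v)=\sum c_a(v)y_a$, and put $f_a=(y_a,1)$. Then $Z_{\tau,z}=\sum f_ac_a$, and
\[
f_a(w)e^{-u_aw}\to(\Psi_a,1)=\sqrt{(\psi_a,\psi_a)}\ne0 .
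\]
So $Z_{\tau,z}$ is an exponential charge on a wide sector. Proposition \ref{main} gives a full exceptional collection with $\fs(\ch E_a)=t_ay_a$ for some $t_a\in\bC$. Since $t_a^2=\chi(E_a,E_a)=1$, replacing $E_a$ by $E_a[1]$ if necessary gives $t_a=1$.

\section{Lifts of central charges}

We now turn to Proposition \ref{converse}. Choose $\eta$ so small that there is no wall with $\frac\pi2\le|\theta|\le\frac\pi2+\eta$. Fix continuous branches
\[
\beta_a(w)=\tfrac1\pi\arg Z_w(E_a)=\tfrac1\pi\im(u_aw)+O(1).
\]
For each $w$, there are real numbers $\phi$ at distance more than $\frac1{4N}$ from all the sets $\beta_a(w)+\bZ$. Given such a $\phi$, define integers $k_a$ by $\beta_a(w)+k_a\in(\phi,\phi+1)$.

Fix a direction $\theta$, and filter $\cD$ by the admissible subcategories $\langle E_b:b\not\succ_\theta a\rangle$. Each graded piece has a full exceptional collection, formed by the images of a set of tied objects $E_a$. Let $w$ be far, with $\arg w$ in a small interval $I_\theta$ about $\theta$. For tied $a<b$, we have $k_b-k_a\to-\infty$ as $w\to\infty$, by the sign computation in Lemma \ref{wall}. So the $E_a[k_a]$ generate a semisimple heart in each graded piece. By (H2), these glue to a heart $\cA^\theta(k)$ of finite length. Let $S_a$ be the simple object corresponding to $E_a[k_a]$.

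\begin{lemma}\label{glue}
We have $Z_w(S_a)=(-1)^{k_a}Z_w(E_a)(1+o(1))$.
\end{lemma}
\begin{proof}
Let $\ell(F)$ be the total length of the cohomology objects of $F$. It is subadditive on triangles and invariant under shifts. We show by induction along the filtration that $\ell(E_a)$ is bounded independently of $k$. Apply (H2) to the step of the filtration which adds $E_a$, with $B=j^*E_a[k_a]$. The formula for $j_{!*}B$ and the triangle $j_!j^*E_a\to E_a\to i_*i^*E_a$ give
\[
\ell(E_a)\le1+\ell(i^!j_!j^*E_a)+\ell(i^*E_a).
\]
The last two objects do not depend on $k$ and are generated by lighter $E_b$, so their lengths are bounded.

Thus $[E_a]-(-1)^{k_a}[S_a]$ is a bounded combination of lighter $[S_b]$. Inverting this triangular system, we see that $[S_a]-(-1)^{k_a}[E_a]$ is a bounded combination of lighter $[E_b]$. Finally, $Z_w(E_b)=o(|Z_w(E_a)|)$ for $b\prec_\theta a$.
\end{proof}

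By Lemma \ref{glue}, all the $Z_w(S_a)$ lie in the open half-plane of phases $(\phi,\phi+1)$. So there is a stability condition $\sigma_w^{\theta,\phi}$ with central charge $Z_w$ and $\cP((\phi,\phi+1])=\cA^\theta(k)$. It has the support property, since the classes of the $S_a$ form a basis of $\Lambda$. It depends continuously on $w$, since $k$ is locally constant.

We check that it does not depend on $\phi$. Replacing $\phi$ by $\phi+1$ changes nothing, so let $\phi<\phi'<\phi+1$. Then $k_a'-k_a\in\{0,1\}$. By the monotonicity in (H2), $\cA^\theta(k')$ is the tilt of $\cA^\theta(k)$ at a torsion pair $(\mathcal T,\mathcal F)$, with $\mathcal T,\mathcal F[1]\subset\cA^\theta(k')$. Nonzero objects of $\mathcal T$ have phase greater than $\phi'$, and $\mathcal T$ is closed under quotients. Hence $\mathcal T\subset\cP((\phi',\phi+1])$. Dually, $\mathcal F\subset\cP((\phi,\phi'])$. So these two torsion pairs coincide, and $\cP((\phi',\phi'+1])=\cA^\theta(k')$. We may therefore write $\sigma_w^\theta$.

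Finally, we may assume that $I_\theta$ contains no wall other than $\theta$. For $\theta'\in I_\theta$, the filtration for $\theta'$ refines the one for $\theta$, and its members are generated by simple objects of $\cA^\theta(k)$. By the uniqueness in (H2), we have $\cA^\theta(k)=\cA^{\theta'}(k)$. So the families $\sigma_w^\theta$ agree on overlaps. Finitely many intervals $I_\theta$ cover $|\theta|\le\frac\pi2+\frac\eta2$, and we obtain a lift on a wide sector. This proves Proposition \ref{converse}.

\end{document}
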